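\documentclass[a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{microtype}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\def\eps{\varepsilon}
\def\dist{\mathtt{d}}
\newcommand{\etal}{\textit{et~al.}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\ball}{\mathcal{B}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\opt}{\mathrm{opt}}

\makeatletter
\renewcommand\subparagraph{%
 \@startsection {subparagraph}{5}{\z@ }{3.25ex \@plus 1ex
 \@minus .2ex}{-1em}{\normalfont \normalsize \bfseries }}%
\makeatother

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Two samples per center suffice for $k$-median clustering\\ under discrete Fr\'{e}chet and Hausdorff distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
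\maketitle

\begin{abstract}
We give a short proof of the theorem of Nath and Taylor that, for fixed $k$, the $k$-median problem has a linear time $(1+\eps)$-approximation when the centers come from a coverable subset of a metric space, and of its applications to the discrete Fr\'{e}chet and Hausdorff distances. The algorithm chooses each center by drawing two input points, which determine a ball, and taking a random point from a net of that ball. The general analysis consists of two lemmas that use only the triangle inequality and Markov's inequality. It also gives better bounds: for fixed $k$, dimension and center complexity, both applications take time polynomial in $1/\eps$, and the Hausdorff algorithm takes time linear in the size of the input.
\end{abstract}

\section{Introduction}
\label{sec:intro}

We revisit the $(k,C)$-median problem, in which the input lies in an arbitrary metric space but the centers must belong to a prescribed subset $C$. Nath and Taylor~\cite{NT20} gave a fast approximation scheme for this problem whenever balls in $C$ have small covers, and applied it to trajectories under the discrete Fr\'{e}chet distance and to point sets under the Hausdorff distance (\cite{NT20}, Corollary~11 and Theorems~13 and~15). We prove all three guarantees from first principles, using a simpler algorithm (Corollary~\ref{cor:coverable} and Theorem~\ref{thm:applications}). Our statements include the whole range of parameters of the originals. Table~\ref{table:results} compares the running times.

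\renewcommand{\arraystretch}{1.5}
\begin{table}[h]
\centering
\caption{Time to compute a $(1+\eps)$-approximate $k$-median of $n$ objects with at most $m$ points each in $\reals^d$, using centers with at most $l$ points. A factor $(l/\eps)^{O(kdl)}$ is omitted from every entry, as is the dependence on the failure probability.}
\label{table:results}
\smallskip
\begin{tabular}{|l|l|l|}
\hline
Distance & This paper & Nath and Taylor~\cite{NT20}\\
\hline
Discrete Fr\'{e}chet & $(nm+m\log m)\cdot (k/\eps)^{O(k)}$ & $nm\log m\log(m/l)\cdot(k/\eps)^{O(k/\eps)}$\\
\hline
Hausdorff & $nm\cdot(k/\eps)^{O(k)}$ & $nm^{O(dl)}\cdot(k/\eps)^{O(k/\eps)}$\\
\hline
\end{tabular}
\end{table}

\subparagraph*{Problem definition.}
Let $(X,\dist)$ be a metric space, in which distinct points are allowed to be at distance zero, and let $C\subseteq X$ be nonempty. For finite sets $Q,S\subseteq X$ we write
\[
\dist(q,S)=\min_{z\in S}\dist(q,z),\qquad \cost(Q,S)=\sum_{q\in Q}\dist(q,S),
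\]
with $\dist(q,\emptyset)=\infty$ and $\cost(Q,z)=\cost(Q,\{z\})$. The input to the \emph{\textbf{$(k,C)$-median}} problem is a set $P\subseteq X$ of $n$ points. A solution is a set $S\subseteq C$ of at most $k$ centers, and $\opt$ denotes the minimum of $\cost(P,S)$ over all solutions. As in~\cite{NT20}, we take this minimum to exist and state approximation ratios as $1+3\eps$. Throughout, $0<\eps\le\frac12$, and $\delta\in(0,1)$ is the permitted probability of failure.

\subparagraph*{Challenges and ideas.}
There are two difficulties. The first is to sample from a cluster that is unknown and may be very small. The proof in~\cite{NT20} uses the recursion of Ackermann \etal~\cite{ABS10}, which repeatedly discards half of the input and tries all subsets of a sample. The cost of wrongly discarded points must then be charged to other points. We instead sample in proportion to the distance from the current centers $S$, as Jaiswal \etal~\cite{JKS14,JKY15} do for $k$-means, and we look only at the points that would prefer a missing optimal center $c$ to $S$. Each of them would gain at most $\dist(c,S)$, and each already has sampling weight at least $\dist(c,S)/2$. So if their total gain is significant, our distribution dominates a multiple of the uniform distribution on them. The other points do not need $c$, so there is no error to charge.

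The second difficulty is to choose the scale at which to search for the center $c$ of a cluster. The proof in~\cite{NT20} estimates the average cost of the cluster from $\Theta(1/\eps)$ samples, to within a factor polynomial in $1/\eps$. We use a single distance instead. If a first guess $a$ is worse than $c$, then a third of the cluster is at distance at least $\dist(a,c)/4$ from $a$. One more sample $q$ therefore gives a ball $\ball(a,4\dist(q,a))$ that, with constant probability, contains $c$ and is not too large.

\subparagraph*{Previous work.}
Centers of bounded complexity were introduced for the Fr\'{e}chet distance by Driemel \etal~\cite{DKS16}. The pruning recursion is due to Kumar \etal~\cite{KSS10} and was extended to other distances in~\cite{ABS10}. It also underlies the later schemes for the continuous Fr\'{e}chet distance~\cite{BDR23,CH23}.

Sampling by distance goes back to~\cite{ORSS06,AV07}. Jaiswal, Kumar and Sen~\cite{JKS14} showed that it can replace pruning, because it dominates a multiple of the uniform distribution on some cluster. The work closest to Section~\ref{sec:sampling} is that of Jaiswal, Kumar and Yadav~\cite{JKY15}, who observed that only the points of a cluster far from the current centers matter. Their theorem is stated for distances with a centroid property. Its proof splits a cluster at a probability threshold, bounds the cost of the points below the threshold, and extracts a uniform sample from the rest by coupling, a Chernoff bound and enumeration of subsets. We keep their strategy, and replace these steps by one exchange argument (Lemma~\ref{lem:exchange}).

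In Section~\ref{sec:covering}, the idea of covering a ball around the projection of a random input point is taken from~\cite{NT20}, who build on~\cite{KSS05}. So is the principle that a center with most of the cluster very near it is already good. Our contribution there is to apply this principle at the scale $\dist(a,c)$, which makes two samples enough. The geometric routines of Section~\ref{sec:applications} are standard; we include their proofs so that no outside result is needed.

Other routes to related results use more machinery, such as coresets~\cite{Nath21,CDRSS25} or scatter dimension~\cite{ABB23}. Most recently, Driemel \etal~\cite{DHPSY26} used hierarchical decompositions and dynamic programming to obtain near-linear time for unbounded $k$ when the centers have bounded doubling dimension. For trajectories their running time is doubly exponential in $dl$, so it is incomparable with the bounds considered here.

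\section{Preliminaries and an overview}
\label{sec:prelim}

We recall the two distances, isolate the property of $C$ that the algorithm relies on, and then describe the algorithm. Arithmetic on real numbers and drawing a uniform random number take unit time.

\subparagraph*{Discrete Fr\'{e}chet and Hausdorff distance.}
Let $x$ and $y$ be two finite nonempty sets, or two finite nonempty sequences (\emph{trajectories}), of points in $\reals^d$. We call these points \emph{vertices}. A \emph{\textbf{correspondence}} is a set of pairs $(x_i,y_j)$ that involves every vertex of $x$ and of $y$, and its \emph{width} is the largest Euclidean distance within a pair. For sets, the \emph{\textbf{Hausdorff distance}} $\dist_H(x,y)$ is the least width of a correspondence. For trajectories, the \emph{\textbf{discrete Fr\'{e}chet distance}} $\dist_F(x,y)$ is the least width of a \emph{monotone} correspondence, one that has no pairs $(x_i,y_j)$ and $(x_{i'},y_{j'})$ with $i<i'$ and $j>j'$. Both satisfy the triangle inequality. We write $T^l$ and $U^l$ for the trajectories and the point sets with at most $l$ vertices.

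\subparagraph*{Samplers.}
A sampler guesses a center for a single cluster from a few of its points.

\begin{definition}[Sampler]
\label{def:sampler}
A randomized procedure $F$ that maps $s$ points of $X$ to a point of $C$ is an \emph{$(s,\rho)$-sampler} if the following holds for every finite nonempty $Q\subseteq X$ and every $c\in C$. When $p_1,\dots,p_s$ are independent and uniform in $Q$, the output $z=F(p_1,\dots,p_s)$ satisfies
\[
\Pr\big[\cost(Q,z)\le(1+\eps)\cost(Q,c)\big]\ge\rho .
\]
\end{definition}

The strong and weak sampling properties of~\cite{ABS10,NT20} each give a sampler, which returns one of the candidate centers at random. Section~\ref{sec:sampling} therefore applies under either property.

\subparagraph*{Algorithm overview.}
For a finite set $S\subseteq C$, let $\mu_S$ be the distribution on $P$ given by
\[
\mu_S(p)=\frac{\dist(p,S)}{\cost(P,S)}.
\]
If $S$ is empty or has cost zero, let $\mu_S$ be uniform. The algorithm \textsc{Grow} (Fig.~\ref{fig:grow}) adds one center per round by feeding samples from $\mu_S$ to a sampler. We run it many times and keep the cheapest result.

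\begin{figure}[h]
\centering
\fbox{\begin{minipage}{0.6\textwidth}
\underline{$\textsc{Grow}(P,k)$:}\\[2pt]
\hspace*{1em}$S\gets\emptyset$\\
\hspace*{1em}repeat $k$ times:\\
\hspace*{3em}draw $p_1,\dots,p_s$ independently from $\mu_S$\\
\hspace*{3em}$S\gets S\cup\{F(p_1,\dots,p_s)\}$\\
\hspace*{1em}return $S$
\end{minipage}}
\caption{One run of the algorithm, given an $(s,\rho)$-sampler $F$.}
\label{fig:grow}
\end{figure}

Section~\ref{sec:sampling} analyzes \textsc{Grow}. Section~\ref{sec:covering} constructs a sampler with $s=2$ from covers of balls in $C$, and Section~\ref{sec:applications} specializes it to the two distances.

\section{Clustering via distance sampling}
\label{sec:sampling}

We start from an optimal solution and exchange its centers, one per round, for those chosen by \textsc{Grow}. Let $S$ be the centers chosen so far and $O$ the optimal centers not yet exchanged. Since each exchange may lose a factor $1+\eps$ on the points it affects, we pay that factor in advance and define
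\[
\Phi(S,O)=\sum_{p\in P}\min\big\{\dist(p,S),\ (1+\eps)\,\dist(p,O)\big\}.
\]
Fix an $(s,\rho)$-sampler $F$ and put $\gamma=\rho\left(\frac{\eps}{4k}\right)^s$.

\begin{lemma}
\label{lem:exchange}
Let $S,O\subseteq C$ have at most $k$ points each. Suppose $\Phi(S,O)\le(1+\eps)\opt$ and $\cost(P,S)>(1+3\eps)\opt$. Then there is $c\in O$ such that, with probability at least $\gamma$, the center $z$ added to $S$ in one round of \textsc{Grow} satisfies
\[
\Phi\big(S\cup\{z\},\,O\setminus\{c\}\big)\le\Phi(S,O).
\]
\end{lemma}

\begin{proof}
The set $O$ is nonempty, because $\Phi(S,\emptyset)=\cost(P,S)$. Assign each $p\in P$ with $(1+\eps)\dist(p,O)<\dist(p,S)$ to one nearest center $c\in O$, and let $Q_c$ be the set assigned to $c$. We claim that some nonempty $Q_c$ satisfies
\begin{equation}
\label{eq:dominate}
\mu_S(p)\ge\frac{\eps}{4k}\cdot\frac{1}{|Q_c|}\qquad\text{for all }p\in Q_c.
\end{equation}
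If $S$ is empty, then $\mu_S$ is uniform and the sets $Q_c$ partition $P$, so the largest one will do. Otherwise, for each $c\in O$ and $p\in Q_c$, the triangle inequality and $\dist(p,c)\le\dist(p,S)$ give
\begin{equation}
\label{eq:key}
\dist(p,S)-(1+\eps)\dist(p,c)\ \le\ \dist(c,S)\ \le\ 2\,\dist(p,S).
\end{equation}
Summing the left inequality and using the hypotheses,
\[
\sum_{c\in O}|Q_c|\,\dist(c,S)\ \ge\ \cost(P,S)-\Phi(S,O)\ \ge\ \Big(1-\frac{1+\eps}{1+3\eps}\Big)\cost(P,S)\ \ge\ \frac{\eps}{2}\cost(P,S).
\]
Hence some $c$ has $|Q_c|\,\dist(c,S)\ge\frac{\eps}{2k}\cost(P,S)>0$. For this $c$, the right inequality in~\eqref{eq:key} gives~\eqref{eq:dominate}.

By~\eqref{eq:dominate}, the round draws each $s$-tuple of points of $Q_c$ with at least $(\eps/4k)^s$ times its probability under uniform sampling from $Q_c$. So with probability at least $\gamma$ we have $\cost(Q_c,z)\le(1+\eps)\cost(Q_c,c)$. The right side is the contribution of $Q_c$ to $\Phi$ before the exchange, and the left side bounds its contribution afterwards. The term of a point outside $Q_c$ cannot increase, since it is attained by a center of $S$ or of $O\setminus\{c\}$.
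\end{proof}

\begin{theorem}
\label{thm:reduction}
With probability at least $1-\delta$, the best of $\lceil\gamma^{-k}\ln(1/\delta)\rceil$ independent runs of \textsc{Grow} costs at most $(1+3\eps)\opt$. A run needs $k$ calls to $F$, $kn$ distance computations between $P$ and $C$, and $O(skn)$ further time.
\end{theorem}

\begin{proof}
Call a run \emph{good after $i$ rounds} if $\cost(P,S)\le(1+3\eps)\opt$, or if $\Phi(S,O)\le(1+\eps)\opt$ for some $O\subseteq C$ with $|O|\le k-i$. Taking $O$ to be an optimal solution shows that every run is good after $0$ rounds. Adding a center preserves the first condition, so by Lemma~\ref{lem:exchange} a good run stays good for one more round with probability at least $\gamma$. After $k$ rounds either condition implies $\cost(P,S)\le(1+3\eps)\opt$. Thus each run succeeds with probability at least $\gamma^k$, and all runs fail with probability at most $\delta$. For the running time, store the values $\dist(p,S)$ and update them after each round.
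\end{proof}

\section{Sampling in coverable spaces}
\label{sec:covering}

We now build a sampler. Let $\ball(a,R)=\{x\in X : \dist(a,x)\le R\}$. We need two routines.
\begin{itemize}
\item A \emph{\textbf{projection}} maps each $x\in X$ to a point $\pi(x)\in C$ with $\dist(x,\pi(x))\le4\,\dist(x,c)$ for all $c\in C$.
\item A \emph{\textbf{net routine of size $G$}} maps $a\in C$ and $R\ge0$ to a set $N(a,R)\subseteq C$ of at most $G$ points, including $a$, such that every point of $\ball(a,R)\cap C$ is within distance $\eps R/64$ of $N(a,R)$. For $R=0$ we always take $\{a\}$.
\end{itemize}

\subparagraph*{The two-point sampler.}
Given $p,q\in X$, let $a=\pi(p)$, and let $F(p,q)$ be a uniformly random element of $N\big(a,\,4\dist(q,a)\big)$.

\begin{lemma}
\label{lem:two_points}
$F$ is a $\left(2,\frac{1}{12G}\right)$-sampler.
\end{lemma}

\begin{proof}
Fix $Q$ and $c$, and let $r=\cost(Q,c)/|Q|$. By Markov's inequality, at least half of the points $p\in Q$ have $\dist(p,c)\le2r$. Fix such a $p$. Then
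\[
\Delta:=\dist(a,c)\le\dist(a,p)+\dist(p,c)\le5\,\dist(p,c)\le10r .
\]
It suffices to show that, for at least a sixth of the points $q\in Q$, the net contains a point $z$ with $\cost(Q,z)\le(1+\eps)\cost(Q,c)$. The net always contains $a$, so we may assume $\cost(Q,a)>\cost(Q,c)$.

Call $q$ \emph{far} if $\dist(q,a)\ge\Delta/4$, and let $\phi$ be the fraction of $Q$ that is far. The difference $\dist(q,a)-\dist(q,c)$ is at most $\Delta$ for a far point, and at most $2\dist(q,a)-\Delta\le-\Delta/2$ for any other point. Its average over $Q$ is positive, so $\phi\Delta>(1-\phi)\Delta/2$, and hence $\phi>\frac13$.

By Markov's inequality, at most a sixth of $Q$ has $\dist(q,c)>6r$. So at least a sixth of $Q$ is far and has $\dist(q,c)\le6r$. For such a $q$, the radius $R=4\dist(q,a)$ satisfies
\[
\Delta\le R\le4(6r+\Delta)\le64r .
\]
Thus $c\in\ball(a,R)$, and some $z\in N(a,R)$ has $\dist(z,c)\le\eps r$. This gives $\cost(Q,z)\le\cost(Q,c)+\eps r|Q|=(1+\eps)\cost(Q,c)$.
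\end{proof}

Theorem~\ref{thm:reduction} and Lemma~\ref{lem:two_points} combine as follows.

\begin{theorem}
\label{thm:main}
Suppose $C$ has a projection and a net routine of size $G$. With probability at least $1-\delta$, the best of
\[
\left\lceil\left(\frac{192\,k^2G}{\eps^2}\right)^{k}\ln\frac1\delta\right\rceil
\]
runs of \textsc{Grow} is a $(1+3\eps)$-approximate $(k,C)$-median of $P$. A run computes $k$ projections, $k$ nets and $k(n+1)$ distances between $P$ and $C$, and takes $O(kn)$ further time.
\end{theorem}

\subparagraph*{Coverable sets.}
In the terminology of~\cite{NT20}, $C$ is \emph{\textbf{$g$-coverable}} if for all $a\in C$, $R>0$ and $\kappa>1$, the set $\ball(a,R)\cap C$ can be covered by at most $g(\kappa)$ balls of radius $R/\kappa$ centered anywhere in $X$. In their model, finding a nearest point of $C$ takes time $h(C)$, and computing a distance between $X$ and $C$ takes time $t(C)$. Each of these counts as one operation, and a cover as above is found in $\theta_C(\kappa)$ operations.

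\begin{corollary}
\label{cor:coverable}
Suppose $C$ is $g$-coverable, and let $\kappa\ge128/\eps$. With probability at least $1-\delta$, we can find a $(1+3\eps)$-approximate $(k,C)$-median of $P$ in time
\[
\big(n+\theta_C(\kappa)\big)\cdot\left(\frac{k\,g(\kappa)}{\eps}\right)^{O(k)}\cdot\big(h(C)+t(C)\big)\cdot\log\frac2\delta .
\]
\end{corollary}

\begin{proof}
Let $\pi(x)$ be a point of $C$ nearest to $x$. Let $N(a,R)$ consist of $a$ and the points $\pi(y)$, where $y$ ranges over the centers of the cover of $\ball(a,R)\cap C$. If $c\in C$ is within $R/\kappa$ of $y$, then so is $\pi(y)$, and therefore $\dist(c,\pi(y))\le2R/\kappa\le\eps R/64$. Apply Theorem~\ref{thm:main} with $G=g(\kappa)+1$.
\end{proof}

Corollary~11 of~\cite{NT20} assumes $\eps<\frac49$ and $\delta>1-\frac{5}{18}\eps$, so that $\delta_1=\frac{\eps}{2}-\frac95(1-\delta)$ lies in $(0,1)$ and $\log\frac2\delta=O(1)$. With $\kappa=2048/(\delta_1\eps^5)$, its running time is
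\[
n\cdot2^{O\left(\frac k\eps\log\frac k\eps\right)}\cdot\Big(\big(\tfrac1\eps+\theta_C(\kappa)+g(\kappa)\big)\,g(\kappa)\Big)^{O(k)}\cdot\big(h(C)+t(C)\big).
\]
This follows from Corollary~\ref{cor:coverable} with the same $\kappa$.

\section{Clustering trajectories and point sets}
\label{sec:applications}

It remains to supply the two routines for $T^l$ under $\dist_F$ and for $U^l$ under $\dist_H$.

\subparagraph*{Nets.}
As in~\cite{NT20}, we round vertices. One construction serves both distances.

\begin{lemma}
\label{lem:nets}
$T^l$ and $U^l$ have net routines whose size and running time are $(l/\eps)^{O(dl)}$.
\end{lemma}

\begin{proof}
Let $R>0$ and $\eta=\eps/64$. For each vertex $v$ of $a$, take the cubic grid of side $\eta R/\sqrt d$ with origin $v$, and list, coordinate by coordinate, its points within distance $R$ of $v$. There are at most $(9/\eta)^d$ of them, since their cells lie in a ball of radius $2R$, which has volume at most $(9R/\sqrt d)^d$. Any point within $R$ of $v$ is within $\eta R$ of a listed point: round its coordinates towards $v$.

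Let $N(a,R)$ consist of $a$ and all sequences (for $U^l$, all sets) of between $1$ and $l$ listed points. If a center $c$ lies in $\ball(a,R)$, then each of its vertices is within $R$ of a vertex of $a$. Rounding each vertex gives an element of $N(a,R)$ within distance $\eta R$ of $c$.
\end{proof}

\subparagraph*{Projections.}
Since a projection may lose a factor of $4$, greedy methods suffice. For sets we use the algorithm of Gonzalez~\cite{Gon85}. For trajectories we use a greedy scan with a doubling threshold, in the spirit of~\cite{BJWYZ08,DPS19}.

\begin{lemma}
\label{lem:projections}
For an object $x$ with at most $m$ vertices, a projection onto $U^l$ can be computed in time $O(dlm)$, and a projection onto $T^l$ in time $O(dm\log 2m)$.
\end{lemma}

\begin{proof}
If $x$ has at most $l$ vertices, return $x$. Otherwise let $c$ be any center.

\emph{Point sets.} Choose $v_1\in x$ arbitrarily, and for $i=1,\dots,l$ let $v_{i+1}$ be a vertex of $x$ farthest from $\{v_1,\dots,v_i\}$. Return $\pi(x)=\{v_1,\dots,v_l\}$. The points $v_1,\dots,v_{l+1}$ are pairwise at least $\dist_H(x,\pi(x))$ apart, and two of them have the same nearest vertex in $c$. Hence $\dist_H(x,\pi(x))\le2\dist_H(x,c)$.

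\emph{Trajectories.} A \emph{scan with threshold $\tau$} keeps the first vertex of $x$, and then each vertex that is more than $\tau$ away from the last one kept. The kept vertices form a trajectory within distance $\tau$ of $x$. Let $\lambda$ be the length of the $l$-th longest edge of $x$. Scan with $\tau=\lambda,2\lambda,4\lambda,\dots$, and return the first result with at most $l$ vertices. Deleting the $l-1$ longest edges cuts $x$ into $l$ pieces of diameter at most $m\lambda$. Once $\tau\ge m\lambda$, a scan keeps at most one vertex per piece, so there are $O(\log 2m)$ scans.

To bound the error, suppose there are indices $i_1<j_1\le i_2<j_2\le\dots\le i_l<j_l$ with $\lVert x_{i_u}-x_{j_u}\rVert\ge\tau$ for all $u$. In an optimal monotone correspondence, let $f(i)$ be the index of the first vertex of $c$ paired with $x_i$. Since $f$ is nondecreasing and takes at most $l$ values, $f(i_u)=f(j_u)$ for some $u$. Hence $\tau\le2\dist_F(x,c)$. This applies to $\tau=\lambda$, by taking the $l$ longest edges. It also applies to the threshold of every rejected scan, by taking consecutive kept vertices. So the final threshold is at most $4\dist_F(x,c)$.
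\end{proof}

A distance between an input object and a center takes time $O(dlm)$, by comparing all pairs of vertices for $\dist_H$ and by the usual dynamic program over these pairs for $\dist_F$. Substituting this and Lemmas~\ref{lem:nets} and~\ref{lem:projections} into Theorem~\ref{thm:main} gives our last result.

\begin{theorem}
\label{thm:applications}
Let $\eps\in(0,\frac12]$ and $\delta\in(0,1)$. Let $P$ consist of $n$ trajectories, or $n$ point sets, in $\reals^d$ with at most $m$ vertices each. With probability at least $1-\delta$, we can find a $(1+3\eps)$-approximate $(k,T^l)$-median under $\dist_F$, or $(k,U^l)$-median under $\dist_H$, in time
\[
M\cdot\left(\frac k\eps\right)^{O(k)}\cdot\left(\frac l\eps\right)^{O(kdl)}\cdot\log\frac2\delta ,
\]
where $M=nm+m\log m$ for trajectories and $M=nm$ for point sets.
\end{theorem}

\subparagraph*{Remark.}
Theorems~13 and~15 of~\cite{NT20} have the same restrictions on $\eps$ and $\delta$ as their Corollary~11. Their running time is $M'\cdot2^{O(\frac k\eps\log\frac k\eps)}\cdot\big(\frac{l}{\delta_1\eps}\big)^{O(kdl)}$, with $M'=nm\log m\log(m/l)$ and $M'=nm^{O(dl)}$ respectively. Theorem~\ref{thm:applications} meets both bounds. It also confirms the suggestion in~\cite{NT20} that an approximate projection should make the Hausdorff algorithm near-linear.

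\section{Conclusion}
\label{sec:conclusion}

The approximation schemes of Nath and Taylor follow from two facts. Distance sampling gives enough weight to every point that would benefit from a significant missing center, and two random points of a cluster give both a location and a scale at which to search for its center. The first fact holds in every metric space, so Theorem~\ref{thm:reduction} can take the place of the pruning recursion for any metric that has a sampler. It would be interesting to find a comparably short proof of the result of~\cite{DHPSY26}, where the running time is not exponential in $k$.

\end{document}
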